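\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\hQ}{\widehat{\mathcal Q}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bW}{\mathbf W}
\newcommand{\Sph}{\mathrm S^{d-1}}
\newcommand{\pin}{\pi_{\mathrm{int}}}
\newcommand{\ud}{\overline\theta}
\newcommand{\ve}{\varepsilon}
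\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Visibility and directions in almost periodic point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson proved that the visible points of a regular Euclidean cut-and-project set in $\R^d$ have positive density, and that their directions have a limiting fine-scale distribution. We extend both results to all Besicovitch almost periodic subsets of Meyer sets, and strengthen their conclusions. The visible set is again almost periodic, and so has pure point diffraction. We compute its density for every irreducible cut-and-project set. The moments of the statistics of directions converge for all orders less than $d$, and for almost every observer for all orders less than $d+1$; both ranges are optimal. The pair correlation of the visible directions is Poissonian for every observer if $d\geq3$, and for all observers outside a set of Hausdorff dimension at most one if $d=2$.
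\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let $\cP\subset\R^d$ be locally finite. An observer at the origin sees one point on each open ray which meets $\cP$. These \emph{visible} points form the set
\[
\hP=\{y\in\cP\setminus\{0\}: ay\notin\cP\text{ for all }a\in(0,1)\}.
\]
We say that $\cP$ has \emph{density} $\theta(\cP)$ if $T^{-d}\#(\cP\cap T\cD)\to\theta(\cP)\vol(\cD)$ as $T\to\infty$, for every bounded Jordan measurable set $\cD$. When it makes sense, we put $\kappa_{\cP}=\theta(\hP)/\theta(\cP)$.

Marklof and Str\"ombergsson \cite{MS} considered regular cut-and-project sets with Euclidean internal space. They proved that $\hP$ has positive density, and that the directions of its points have a limit distribution on the scale of their mean spacing. Their theorems do not evaluate the density or describe the structure of $\hP$, and they do not give convergence of higher moments or of the pair correlation. We treat these questions for a larger class of point sets.

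A \emph{Meyer set} is a relatively dense set $\cM$ such that $\cM-\cM$ is uniformly discrete. We call $\cP$ \emph{almost periodic} if
\begin{itemize}
\item[(A1)] $\cP$ is contained in a Meyer set, and
\item[(A2)] for every $f\in C_c(\R^d)$, the function $x\mapsto\sum_{y\in\cP}f(x-y)$ is a limit of trigonometric polynomials in the Besicovitch seminorm $\limsup_{T\to\infty}\vol(\cB_T)^{-1}\int_{\cB_T}|\cdot|$.
\end{itemize}
Here $\cB_T$ is the open ball of radius $T$ about $0$. Such a set always has a density. The class contains the sets of \cite{MS}, regular model sets with an arbitrary locally compact abelian internal group, and weak model sets of maximal density, whose windows may have empty interior. Condition (A2) is equivalent to pure point diffraction together with the consistent phase property, which says that the Bragg intensities are the squared moduli of the Fourier--Bohr coefficients. For these facts see Lenz, Spindeler and Strungaru \cite{LSS}.

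\begin{thm}\label{thm:vis}
Let $\cP$ be almost periodic with $\theta(\cP)>0$. Then $\hP$ is almost periodic and $\theta(\hP)>0$. There is a number field $K\subset\R$ such that
\begin{equation}\label{eq:dens}
\theta(\hP)=\inf_F\,\theta\Bigl(\cP\setminus\bigcup_{a\in F}a^{-1}\cP\Bigr),
\end{equation}
where $F$ runs through the finite subsets of $K\cap(0,1)$. Furthermore $\kappa_{\cP-\xi}=1$ for all but countably many $\xi\in\R^d$.
\end{thm}

It follows by \cite{LSS} that $\hP$ has pure point diffraction, the averages being taken over the dilates of any compact Jordan measurable set of positive volume. Kumar and Ospina \cite{KO} proved pure point diffraction of $\hP$ for certain quadratic fields and for almost all lattices, with restrictions on the window. They conjectured it for all irreducible cut-and-project sets, along any van Hove sequence which gives $\hP$ positive density. Theorem \ref{thm:vis} proves this for dilates. We show in Section \ref{sec:sharp} that it is false for general van Hove sequences.

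For cut-and-project sets, \eqref{eq:dens} can be evaluated. Let $\cL$ be an irreducible lattice in $\R^n=\R^d\times\R^m$; the terminology is recalled in Section \ref{sec:cp}. Let $K_{\cL}$ be the set of $a\in\R$ for which there is a linear map $a^*$ of $\R^m$ such that $(y,u)\mapsto(ay,a^*u)$ maps $\Q\cL$ into itself. This is a number field, and it acts on $\R^m\times(\cL\otimes\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles of $\Q$. Put $\overline{\cL}=\cL\otimes\widehat\Z$, and let $\nu$ be the Haar measure on this group with $\nu(\cW\times\overline{\cL})=\vol(\cW)/\covol(\cL)$.

\begin{cor}\label{cor:formula}
Let $\cP=\cP(\cW,\cL+x)$, where $\cL$ is irreducible, $x\in\R^n$, and $\cW$ is bounded and Jordan measurable with non-empty interior. If $\pi(x)\notin\pi(\Q\cL)$, then $\kappa_{\cP}=1$. Otherwise $\kappa_{\cP}<1$. In that case we may translate $\cW$ so that $x\in\Q\cL$, and then
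\begin{equation}\label{eq:adelic}
\theta(\hP)=\nu\Bigl(\bW\setminus\bigcup_{a\in K_{\cL}\cap(0,1)}a^{-1}\bW\Bigr),\qquad \bW=\cW\times(\overline{\cL}+x).
\end{equation}
\end{cor}

For instance, if $K_{\cL}=\Q$ and $x=0$, then
\begin{equation}\label{eq:rational}
\theta(\hP)=\frac1{\zeta(n)\covol(\cL)}\sum_{q=1}^\infty q^{-n}\vol\Bigl(\cW\setminus\bigcup_{1\leq j<q}\frac qj\,\cW\Bigr).
\end{equation}
The condition $K_{\cL}=\Q$ is automatic if $n$ is prime or $m<d$. Shamir \cite{Shamir} obtained \eqref{eq:rational} for almost every lattice. Formulas for real quadratic fields and special windows are due to Hammarhjelm \cite{Ham}, Gringlaz, Kumar and Weiss \cite{GKW}, and Shamir \cite{Shamir}. The last two papers also give error terms, which we do not.

We turn to directions. Put $\cP_T=\cP\cap\cB_T\setminus\{0\}$ and let $\omega$ be the volume measure on the unit sphere $\Sph$. For $\sigma>0$ let $\fD_T(\sigma,v)\subset\Sph$ be the open disc with centre $v$ and volume $\sigma d/(\theta(\cP)T^d)$. As in \cite{MS}, we study the counting function
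\[
\cN_T(\sigma,v,\cP)=\#\{y\in\cP_T: y/\|y\|\in\fD_T(\sigma,v)\},
\]
whose mean over $v$ tends to $\sigma$.

\begin{thm}\label{thm:dir}
Let $\cP$ be almost periodic with $\theta(\cP)>0$, and let $\lambda$ be an absolutely continuous probability measure on $\Sph$.
\begin{itemize}
\item[(i)] For $\sigma>0$ and $r\in\Z_{\geq0}$, the limit
\[
E(r,\sigma,\cP)=\lim_{T\to\infty}\lambda(\{v:\cN_T(\sigma,v,\cP)=r\})
\]
exists. It is continuous in $\sigma$ and does not depend on $\lambda$. As $\sigma\to0$ we have $E(0,\sigma,\cP)=1-\kappa_{\cP}\sigma+o(\sigma)$.
\item[(ii)] If $\lambda$ has bounded density, then for $0<s<d$,
\begin{equation}\label{eq:mom}
\lim_{T\to\infty}\int\cN_T(\sigma,v,\cP)^s\,d\lambda(v)=\sum_{r\geq1}r^sE(r,\sigma,\cP)<\infty.
\end{equation}
\item[(iii)] For almost every $\xi\in\R^d$, statement {\rm(ii)} holds for $\cP-\xi$ and $\widehat{\cP-\xi}$ in the range $0<s<d+1$.
\end{itemize}
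\end{thm}

By Theorem \ref{thm:vis}, all of this applies to $\hP$ as well as to $\cP$. Part (i) is deduced by approximation from \cite[Theorem 2]{MS}; for certain adelic model sets the limit was obtained by El-Baz \cite{EB}. Parts (ii) and (iii) go beyond \cite{MS} also for the sets considered there. The approximation argument yields the gap distribution too.

\begin{cor}\label{cor:gap}
Let $d=2$ and let $\cP$ be as in Theorem \ref{thm:dir}. Regard the directions of $\hP_T$ as points on a circle of length one. For every $s\geq0$, the proportion of gaps between them which have length at least $s/\#\hP_T$ converges as $T\to\infty$. The limit is a continuous function of $s$ which decreases from $1$ to $0$.
\end{cor}

Our last result concerns the pair correlation function
\[
R_T(\sigma,\cP)=\frac1{\#\cP_T}\,\#\bigl\{(y,y')\in\cP_T^2: y\neq y',\ y'/\|y'\|\in\fD_T(\sigma,y/\|y\|)\bigr\}.
\]
We say that $\cP$ has \emph{Poissonian two-point statistics} if, for every $\sigma>0$,
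\begin{equation}\label{eq:poisson}
\lim_{T\to\infty}R_T(\sigma,\cP)=\sigma\qquad\text{and}\qquad\sum_r r(r-1)E(r,\sigma,\cP)=\sigma^2.
\end{equation}

\begin{thm}\label{thm:pair}
Let $\cP$ and $K$ be as in Theorem \ref{thm:vis}.
\begin{itemize}
\item[(i)] If $d\geq3$, then $\hP$ has Poissonian two-point statistics, and
\begin{equation}\label{eq:pair}
\lim_{T\to\infty}R_T(\sigma,\cP)=\sigma+\frac2{\theta(\cP)}\sum_{a\in K\cap(0,1)}\theta(\cP\cap a^{-1}\cP)<\infty.
\end{equation}
\item[(ii)] If $d=2$, then $\cP-\xi$ and $\widehat{\cP-\xi}$ have Poissonian two-point statistics for all $\xi$ outside a set of Hausdorff dimension at most one.
\end{itemize}
\end{thm}

Since $1-r\leq1_{\{r=0\}}\leq1-r+\binom r2$, the asymptotic relation $E(0,\sigma,\hP)=1-\sigma+o(\sigma)$ of \cite{MS} improves for $d\geq3$ to the universal bound
\[
1-\sigma\leq E(0,\sigma,\hP)\leq1-\sigma+\tfrac12\sigma^2 .
\]

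The closest earlier results on moments and pair correlation concern affine lattices. They are due to Boca and Zaharescu \cite{BZ} and El-Baz, Marklof and Vinogradov \cite{EMV} for $d=2$, and to Kim and Marklof \cite{KM} for general $d$. In \cite{KM}, \eqref{eq:mom} is proved for $s<d$, and under explicit Diophantine conditions in a larger range. That range reaches $s<3$ if $d=2$ and $s<d+1/d$ if $d\geq3$. Our exceptional sets are not explicit, but for $d\geq3$ the range in Theorem \ref{thm:dir}(iii) is larger even for lattices.

The paper is organized as follows. Section \ref{sec:cp} relates almost periodic sets to cut-and-project sets, and Section \ref{sec:random} recalls the equidistribution theorem we need. The main estimate, a moment bound with optimal exponent along every $\SL(d,\R)$-orbit in the space of lattices in $\R^n$, is proved in Section \ref{sec:height}. In Section \ref{sec:observer} we gain one more moment by moving the observer. In Section \ref{sec:ratios} we show that finitely many ratios $a$ account for nearly all invisible points. Sections \ref{sec:pfvis}--\ref{sec:pfpair} contain the proofs of the results stated above. In Section \ref{sec:sharp} we show that the exponents $d$ and $d+1$ and the dimension bound are optimal, that (A1) cannot be dropped, and that (A2) cannot be weakened to pure point diffraction.

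\section{Cut-and-project sets and almost periodicity}\label{sec:cp}

Vectors are rows. Let $\pi$ and $\pin$ be the projections of $\R^n=\R^d\times\R^m$ onto its factors, where $m\geq0$. For a discrete subgroup $\cL\subset\R^n$, or a translate of one, and a bounded set $\cW\subset\R^m$, put
\[
\cP(\cW,\cL)=\{\pi(z):z\in\cL,\ \pin(z)\in\cW\}.
\]
This set is uniformly discrete, since its difference set is locally finite. For a subgroup $\cL$ we note that
\begin{equation}\label{eq:thin}
\R^d\times\{0\}\not\subset\operatorname{Span}_{\R}\cL\quad\Longrightarrow\quad\theta(\cP(\cW,\cL))=0,
\end{equation}
because $\cP(\cW,\cL)$ then lies within bounded distance of a proper subspace.

Let $\cL$ be a lattice and let $\cA$ be the closure of $\pin(\cL)$. As in \cite{MS}, we call $\cP(\cW,\cL)$ a \emph{regular cut-and-project set} if $\cW\subset\cA$ has non-empty interior and Haar-null boundary in $\cA$, and $\pi$ is injective on $\cL\cap\pin^{-1}(\cW)$. The lattice $\cL$ is \emph{irreducible} if $\cA=\R^m$ and $\pi|_{\cL}$ is injective. In that case Weyl equidistribution \cite[Proposition 3.2]{qc} gives
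\begin{equation}\label{eq:weyl}
\theta(\cP(\cW,\cL+x))=\vol(\cW)/\covol(\cL)
\end{equation}
for Jordan measurable $\cW$ and all $x$.

By Meyer's theorem (\cite[Chapter II]{Meyer}; see \cite{Lag} for the equivalence of the definitions), every Meyer set is contained in a set
\begin{equation}\label{eq:meyer}
\cP(\cW,\cL)+\{\xi_1,\ldots,\xi_l\},\qquad\cL\text{ irreducible},\quad\cW\text{ compact}.
\end{equation}
Enlarging $\cW$, we may take the $\xi_i$ distinct modulo $\pi(\cL)$. The set \eqref{eq:meyer} equals $\cP(\cW\times\{e_1,\ldots,e_l\},\cL^+)$, where $\cL^+\subset\R^n\times\R^l$ is the lattice generated by $\cL\times\{0\}$ and the vectors $(\xi_i,0,e_i)$. We may always normalize a lattice to have covolume one, by adding an internal coordinate and rescaling it.

For a function $u$ on $\R^d$ with locally finite support, put
\[
\ud(u)=\limsup_{T\to\infty}\frac1{\vol(\cB_T)}\sum_{y\in\cB_T}|u(y)|,
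\]
and write $\ud(\cP)=\ud(1_{\cP})$. By a \emph{comb} we mean a function
\begin{equation}\label{eq:comb}
w(y)=\sum_{z\in\cL,\ \pi(z)=y}\phi(\pin(z)),
\end{equation}
where $\cL$ is any lattice and $0\leq\phi\in C_c(\R^m)$. Affine lattices give translates of combs. For $f\in C_c(\R^d)$, the function $\sum_yw(y)f(x-y)$ is the restriction to $\R^d$ of a continuous $\cL$-periodic function. It is therefore a uniform limit of trigonometric polynomials. In particular $w$ has a density $\theta(w)$, defined as for point sets.

Approximations of the following kind are familiar in diffraction theory, cf.\ \cite{LSS}.

\begin{lem}\label{lem:approx}
Let $\cP$ be a subset of a Meyer set.
\begin{itemize}
\item[(i)] $\cP$ is almost periodic if and only if there are combs $w_i$ with $\ud(1_{\cP}-w_i)\to0$. One can then take $0\leq w_i\leq1_{\cM}$ for a fixed Meyer set $\cM\supset\cP$.
\item[(ii)] If $\cP$ is almost periodic and $\theta(\cP)>0$, there are regular cut-and-project sets $\cQ_i$ with $\ud(\cP\triangle\cQ_i)\to0$.
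\item[(iii)] If $\cP$ and $\cP'$ are almost periodic, so are $\cP\cap\cP'$ and $\cP\setminus\cP'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The condition is sufficient, since the Besicovitch seminorm of $\sum_yu(y)f(\cdot-y)$ is at most $\ud(u)\|f\|_1$.

Conversely, let $\cP$ be almost periodic and contained in the set \eqref{eq:meyer}. Choose $\phi_0\in C_c(\R^m)$ with $1_{\cW}\leq\phi_0\leq1$. Put $w_0(\pi(z)+\xi_i)=\phi_0(\pin(z))$ for $z\in\cL$, and $w_0=0$ elsewhere. This is a comb for $\cL^+$, say with weight function $\phi$. It equals $1$ on $\cP$, and its support $\cM$ is a Meyer set.

Choose an even $0\leq f\in C_c(\R^d)$ with $\int f^2=1$ whose translates by $\cM$ have disjoint supports. Let $g=\sum_{y\in\cP}f(\cdot-y)$. Then $g*f=1_{\cP}$ on $\cM$. Hence, if $p$ is a real trigonometric polynomial within $\ve$ of $g$ in the Besicovitch seminorm,
\[
\ud\bigl(1_{\cM}\cdot(1_{\cP}-p*f)\bigr)\leq\ve\|f\|_\infty.
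\]
With $q=\max(0,\min(1,p*f))$ we obtain $\ud(1_{\cP}-w_0q)\leq\ve\|f\|_\infty$. Write $q(y)=\tilde q(yA)$, where $A$ is a $d\times N$ matrix and $\tilde q\geq0$ is continuous on $\R^N/\Z^N$. Take $0\leq\chi\in C_c(\R^N)$ whose integer translates sum to $1$. Then $w_0q$ is the comb with lattice $\{(z,\pi(z)A+j):z\in\cL^+,\,j\in\Z^N\}$ and weight function $\phi\otimes(\chi\tilde q)$.

(ii) Let $w$ be as in \eqref{eq:comb}, and let $\tilde\phi$ be the sum of the translates of $\phi$ by the discrete group $\cL_0=\pin(\cL\cap\ker\pi)$. Then $w(\pi(z))=\tilde\phi(\pin(z))$ for $z\in\cL$. Choose $c\in(\frac13,\frac23)$ such that $\cA\cap\{\tilde\phi=c\}$ is null in $\cA$. Choose a fundamental domain $D$ for $\cL_0$ in $\R^m$, the product of a parallelepiped and a subspace, translated so that $\cA\cap\partial D$ is null as well. The window $\cW=\cA\cap D\cap\{\tilde\phi>c\}$ is bounded and has null boundary, and $\cQ=\cP(\cW,\cL)$ equals $\{w>c\}$. Thus $\ud(\cP\triangle\cQ)\leq3\ud(1_{\cP}-w)$. When this is less than $\theta(\cP)$, the open set $\cA\cap\{\tilde\phi>c\}$ is non-empty. Then $\cW$ has positive measure, and $\cQ$ is regular.

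(iii) The product of combs $w,w'$ has the form \eqref{eq:comb} for the discrete group
\[
\{(y,u,u'):(y,u)\in\cL,\ (y,u')\in\cL'\}.
\]
If the span of this group contains $\R^d\times\{0\}$, then $ww'$ is a comb. Otherwise $\ud(ww')=0$ by \eqref{eq:thin}. So (i) shows that $\cP\cap\cP'$ is almost periodic. The claim for $\cP\setminus\cP'$ follows because (A2) is linear in $1_{\cP}$.
\end{proof}

By (i), almost periodic sets have a density, and a subset of a Meyer set which is a $\ud$-limit of almost periodic sets is almost periodic. The class is clearly invariant under translations and dilations.

Now let $\cL$ be irreducible. The set $K_{\cL}$ is a subring of $\R$ which contains $\Q$ and preserves the $n$-dimensional $\Q$-space $\pi(\Q\cL)$. Hence it is a number field. Its degree divides $n$ and is at most $n/d$. Since $\pi|_{\cL}$ is injective, $a^*$ is determined by $a$, and $a\mapsto a^*$ is a ring homomorphism.

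\begin{lem}\label{lem:field}
Let $\cM$ be a set of the form \eqref{eq:meyer}. If $a>0$ and $\ud(\cM\cap a^{-1}\cM)>0$, then $a\in K_{\cL}$.
\end{lem}

\begin{proof}
Let $U$ be the span of $\cL'=\{(y,u,u'):(y,u)\in\cL,\ (ay,u')\in\cL\}$. The set $\cM\cap a^{-1}\cM$ is covered by $l^2$ translates of $\cP((\cW-\cW)^2,\cL')$. By \eqref{eq:thin}, $U$ contains $\R^d\times\{0\}\times\{0\}$.

Let $U_1$ be the image of $U$ under $(y,u,u')\mapsto(y,u)$. It is spanned by vectors of $\cL$ and contains $\R^d\times\{0\}$. So the image of $\cL$ in $\R^n/U_1$ is both discrete and dense, whence $U_1=\R^n$. The projection is injective on $\cL'$, so $\dim U\leq n$. Therefore $U$ is the graph of a linear map $u'=a^*u$, and $(y,u)\mapsto(ay,a^*u)$ maps a subgroup of finite index in $\cL$ into $\cL$.
\end{proof}

\section{Spherical averages}\label{sec:random}

We let $\SL(d,\R)$ and $\ASL(d,\R)$ act on $\R^n$ through the first factor. Let $dk$ be the Haar probability measure on $\SO(d)$. From now on,
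\[
\Phi^t=\diag(e^{-(d-1)t},e^t,\ldots,e^t),\qquad T=e^{(d-1)t}.
\]

Let $\cL$ be an affine lattice of covolume one. By Ratner's theorems \cite{Ra,Rb}, the closure of $\cL\SL(d,\R)$ in the space of affine lattices is an orbit $X=\cL H$ of a closed connected group $H$, with $\SL(d,\R)\subset H\subset\ASL(n,\R)$. It carries an $H$-invariant probability measure $\mu$, which is ergodic under $\SL(d,\R)$. If $\cL$ is a lattice then $H\subset\SL(n,\R)$. By \cite[Theorem 4.1]{qc}, which rests on a theorem of Shah \cite{Shah96},
\begin{equation}\label{eq:equi}
\lim_{t\to\infty}\int f(\cL k\Phi^t)\,dk=\int_Xf\,d\mu
\end{equation}
for bounded continuous $f$ on $X$. By the Portmanteau theorem and uniform integrability, \eqref{eq:equi} also holds if $f$ is continuous $\mu$-almost everywhere and the functions $k\mapsto f(\cL k\Phi^t)$ are bounded in $L^p$ for some $p>1$. In that case $f\in L^p(\mu)$.

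We call $h\in H$, and the point $\cL h$, \emph{generic} if each of the analytic maps
\[
h\mapsto\pi(zh),\qquad h\mapsto\pi(zh)\wedge\pi(z'h)\qquad(z,z'\in\cL)
\]
which vanishes at $h$ vanishes on all of $H$. As observed in \cite[Section 7]{MS}, almost every $h$ is generic, because $H$ is connected.

The next lemma is a form of \cite[Proposition 4.5]{qc}.

\begin{lem}\label{lem:affine}
For all but countably many $\xi\in\R^d$, the group $H$ associated with $\cL-(\xi,0)$ contains $\ASL(d,\R)$.
\end{lem}

\begin{proof}
Let $S_\xi$ be the stabilizer of $\xi$ in $\ASL(d,\R)$. The group in question is conjugate, by a translation of $\R^d$, to the group $H_\xi\supset S_\xi$ given by Ratner's theorem for the closure of $\cL S_\xi$. Write $\cL=\Z^ng$. Then $gH_\xi g^{-1}$ is the identity component of the real points of a $\Q$-group (\cite{Shah91}; cf.\ \cite[Section 2.3]{RSW}). So only countably many groups $H_\xi$ occur. Since $\ASL(d,\R)$ is doubly transitive on $\R^d$, any two of the $S_\xi$ generate it. Hence a group which does not contain $\ASL(d,\R)$ occurs for at most one $\xi$.
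\end{proof}

To relate these averages to directions, let $\varphi(y,y')$ be the angle between $y$ and $y'$. For $\rho>0$ put
\[
\fC_t(\rho)=\{y\Phi^t:0<\|y\|<T,\ \varphi(y,e_1)<\rho e^{-dt}\}.
\]
This set lies in $\cB_{1+\rho}$, and its volume has a positive limit as $t\to\infty$. For a function $u$ with locally finite support, let $N_t^\rho(u,k)$ be the sum of $u(y)$ over all $y$ with $yk\Phi^t\in\fC_t(\rho)$. By rotational symmetry,
\begin{equation}\label{eq:mean}
\int N_t^\rho(u,k)\,dk=\frac{\vol(\fC_t(\rho))}{\vol(\cB_T)}\sum_{0<\|y\|<T}u(y).
\end{equation}

\section{Moments of the height function}\label{sec:height}

Let $\Lambda\subset\R^n$ be a lattice of covolume one. We identify a subgroup $\Delta\subset\Lambda$ with the exterior product of a basis, up to sign, and the trivial subgroup with $1$. Put $\alpha(\Lambda)=\max_\Delta\|\Delta\|^{-1}$. For bounded $\cC\subset\R^n$ we have
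\begin{equation}\label{eq:count}
\#((\Lambda+z)\cap\cC)\ll_{\cC}\alpha(\Lambda)\qquad\text{uniformly in }z\in\R^n,
\end{equation}
by \cite[Lemma 3.1]{EMM} applied to $\cC-\cC$.

\begin{prop}\label{prop:height}
For every lattice $\cL\subset\R^d\times\R^m$ of covolume one and every $0<s<d$,
\[
\sup_{t\geq0}\int\alpha(\cL k\Phi^t)^s\,dk<\infty.
\]
\end{prop}

The method of Eskin, Margulis and Mozes \cite{EMM} does not apply directly, because $\SL(d,\R)$ has fixed vectors in the exterior powers of $\R^n$. Benoist and Quint \cite{BQ} constructed a function which contracts in spite of fixed vectors, but it controls only a small power of $\alpha$. We multiply a function of the first kind by a small power of a function of the second kind. The first factor supplies the exponent and the second the contraction.

Write a decomposable $b\in\bigwedge^i\R^n$ as
\[
b=\sum_{j=0}^db_j,\qquad b_j=\sum_Ib_{j,I}\wedge e_I,\qquad b_{j,I}\in{\textstyle\bigwedge^j}\R^d,
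\]
where $I$ runs through the $(i-j)$-element subsets of $\{d+1,\ldots,n\}$. Each $b_{j,I}$ is decomposable, since it arises from $b$ by contraction and projection. The components $b_0$ and $b_d$ are fixed by $\SL(d,\R)$. For $r\geq0$ define
\[
\|b\|_r=\max\Bigl\{\|b_0\|,\ \|b_d\|,\ \max_{0<j<d}e^{jr}\|b_j\|\Bigr\}.
\]

We use two elementary facts. Let $0<j<d$. The eigenvalues of $\Phi^t$ on $\bigwedge^j\R^d$ are $e^{jt}$ and $e^{(j-d)t}$, and
\begin{equation}\label{eq:expand}
\|b'\Phi^t\|\geq e^{jt}\max\bigl(\|e_1\wedge b'\|,\ e^{-dt}\|b'\|\bigr)\qquad(b'\in{\textstyle\bigwedge^j}\R^d,\ t\geq0).
\end{equation}
If $b'$ represents a $j$-plane $V$, then $\|v\wedge b'\|=\dist(v,V)\|b'\|$, and
\begin{equation}\label{eq:tube}
\omega(\{v\in\Sph:\dist(v,V)<\delta\})\ll\delta^{d-j}.
\end{equation}

\begin{lem}\label{lem:submod}
There is a constant $C_0=C_0(d,n)$ such that, for all $r\geq0$ and all subgroups $\Delta,\Delta'$ of a lattice,
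\[
\|\Delta\cap\Delta'\|_r\,\|\Delta+\Delta'\|_r\leq e^{C_0}\|\Delta\|_r\,\|\Delta'\|_r.
\]
\end{lem}

\begin{proof}
Uniformly in $r\geq0$ and in decomposable $b\neq0$, we have
\[
\int\log\|bk\Phi^r\|\,dk=\log\|b\|_r+O(1).
\]
The upper bound follows from the list of eigenvalues. The lower bound follows by applying \eqref{eq:expand} to each $b_{j,I}k$ with $0<j<d$, since $\log\dist(v,V)$ is integrable by \eqref{eq:tube}. For the Euclidean norm, the inequality of the lemma holds with constant $1$ \cite[Lemma 5.6]{EMM}. Apply this to $\Delta k\Phi^r$ and $\Delta'k\Phi^r$, take logarithms, and integrate over $k$.
\end{proof}

Let $dx$ be the uniform probability measure on $J=[-1,1]^{d-1}$, and put $u(x)=\left(\begin{smallmatrix}1&x\\0&1_{d-1}\end{smallmatrix}\right)$.

\begin{lem}\label{lem:local}
Let $0<s_1<d$. There are $c,C_1>0$ such that for every decomposable $b$ there is a function $\delta_b:J\to[0,1]$ with $\int_J\delta_b^{-s_1}dx\leq C_1$ and
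\[
\|b_ju(x)\Phi^\tau\|\geq e^{cd\tau}\delta_b(x)\|b_j\|\qquad(0<j<d,\ \tau\geq0,\ x\in J).
\]
\end{lem}

\begin{proof}
Choose $c>0$ so small that $\eta_j=1-j/d+c$ satisfies $\eta_j\leq1$ and $s_1\eta_j<d-j$ for $0<j<d$. This is possible because $s_1<d$. If $b_j\neq0$, let $V_j$ be the plane of the largest coefficient $b_{j,I}$, and put $\delta_j(x)=\dist((1,-x),V_j)$. Since $(1,-x)u(x)=e_1$, \eqref{eq:expand} gives
\[
\|b_ju(x)\Phi^\tau\|\gg e^{j\tau}\max(\delta_j(x),e^{-d\tau})\|b_j\|\geq e^{cd\tau}\delta_j(x)^{\eta_j}\|b_j\|.
\]
By \eqref{eq:tube}, $\int_J\delta_j^{-s_1\eta_j}dx$ is bounded independently of $V_j$. Take for $\delta_b$ a small constant times the minimum of $1$ and the functions $\delta_j^{\eta_j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Choose $\ve>0$ with $s_1=s(1+\ve)<d$, and let $c,C_1$ be as in Lemma \ref{lem:local}. Fix $\tau\geq1$ such that
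\begin{equation}\label{eq:tau}
2(n+1)C_1e^{-s\ve c\tau}\leq\tfrac12,
\end{equation}
and put $g_x=u(x)\Phi^\tau$. Fix $B\geq cd\tau$ such that $\|bg_x\|_r\geq e^{-B}\|b\|_r$ for all $b$, all $r\geq0$ and all $x\in J$. For a subgroup $\Delta\subset\Lambda$ of rank $i$, put
\[
\ell_r(\Delta)=\log\|\Delta\|_r+Di(n-i).
\]
This vanishes for $\Delta=\{0\}$ and for $\Delta=\Lambda$. Define
\[
h_r(\Lambda)=-\min_\Delta\ell_r(\Delta)\geq0,\qquad r(\Lambda)=\inf\{r\geq0:h_r(\Lambda)=0\}\in[0,\infty].
\]
The minimum is attained at a primitive subgroup. The function $h_r(\Lambda)$ is continuous, and non-increasing in $r$, so the infimum is attained when it is finite. We choose the constant $D$ so large that $2D>C_0+4B$ and $h_0(\cL)=0$. Note that $\alpha\ll e^{h_0}$.

Call a primitive subgroup $\Delta$ \emph{$r$-critical} if $\ell_r(\Delta)\leq-h_r(\Lambda)+2B$. There is at most one of each rank. Indeed, for two distinct ones of the same rank, Lemma \ref{lem:submod} and the strict concavity of $i(n-i)$ would give
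\[
-2h_r(\Lambda)\leq\ell_r(\Delta\cap\Delta')+\ell_r(\Delta+\Delta')\leq-2h_r(\Lambda)+4B+C_0-2D,
\]
which is impossible.

Suppose that $r=r(\Lambda)$ is finite. Let $L(x)\geq0$ be the maximum of $-\log\delta_\Delta(x)$ over all $\Delta$ which are $0$-critical or $r$-critical. Then $\int_Je^{s_1L}dx\leq2(n+1)C_1$. We claim that
\begin{equation}\label{eq:step}
h_0(\Lambda g_x)\leq h_0(\Lambda)+L(x),\qquad r(\Lambda g_x)\leq r':=\max(r-c\tau,0)+L(x).
\end{equation}
Assume $L(x)<\infty$ and let $\Delta\subset\Lambda$ be primitive. If $\Delta$ is $0$-critical, then $\ell_0(\Delta g_x)\geq\ell_0(\Delta)-L(x)$ by Lemma \ref{lem:local}. If not, then $\ell_0(\Delta g_x)\geq\ell_0(\Delta)-B\geq-h_0(\Lambda)$. This proves the first inequality. For the second, note that $jr'+cd\tau-L(x)\geq jr$ for $0<j<d$. So if $\Delta$ is $r$-critical, Lemma \ref{lem:local} gives $\ell_{r'}(\Delta g_x)\geq\ell_r(\Delta)\geq0$. If it is not, then $\ell_r(\Delta)>2B$, and
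\[
\ell_{r'}(\Delta g_x)\geq\ell_{r'}(\Delta)-B\geq\ell_r(\Delta)-cd\tau-B\geq0.
\]
Thus $h_{r'}(\Lambda g_x)=0$, and \eqref{eq:step} follows.

Now put $\Psi(\Lambda)=\exp(sh_0(\Lambda)+s\ve r(\Lambda))$. If $c\tau\leq r(\Lambda)<\infty$, then \eqref{eq:step} and \eqref{eq:tau} give $\int_J\Psi(\Lambda g_x)\,dx\leq\frac12\Psi(\Lambda)$. If $r(\Lambda)<c\tau$, then $h_0(\Lambda)\leq cd\tau$, and \eqref{eq:step} bounds the same integral by a constant $C_2$. Hence
\[
\int_J\Psi(\Lambda g_x)\,dx\leq\tfrac12\Psi(\Lambda)+C_2\qquad\text{for all }\Lambda.
\]
Since $\Psi(\cL)=1$ and $\alpha^s\ll\Psi$, iteration shows that the mean of $\alpha(\cL g_{x_1}\cdots g_{x_N})^s$ over $J^N$ is bounded in $N$. We have
\[
g_{x_1}\cdots g_{x_N}=u(x_1+x')\Phi^{N\tau},\qquad x'=\sum_{i=2}^Ne^{-d(i-1)\tau}x_i\in\tfrac12J.
\]
Also $\alpha(\Lambda g)\ll\alpha(\Lambda)$ for $g$ in a compact set. Therefore $\int_{\frac12J}\alpha(\cL u(x)\Phi^t)^s\,dx$ is bounded for $t\geq0$.

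Finally, every $k\in\SO(d)$ near the identity can be written as $u(x)p$, where $(1,-x)$ is proportional to $e_1k^{-1}$ and $p$ is lower block triangular. The map $k\mapsto x$ is a submersion, and $\Phi^{-t}p\Phi^t$ is bounded for $t\geq0$. This bounds the integral in the proposition over a neighbourhood of the identity which does not depend on $\cL$. Apply this to $\cL k_0$ for finitely many $k_0\in\SO(d)$.
\end{proof}

\section{Moments for a typical observer}\label{sec:observer}

We call a set $\cM\subset\R^d$ \emph{$s$-bounded} if
\[
\sup_{t\geq0}\int\#(\cM k\Phi^t\cap\cB_R)^s\,dk<\infty\qquad\text{for every }R>0.
\]
It suffices to check this for positive integers $t$ and $R$.

\begin{prop}\label{prop:bounded}
Let $\cM$ be a Meyer set.
\begin{itemize}
\item[(i)] $\cM$ is $s$-bounded for all $0<s<d$.
\item[(ii)] For almost every $\xi$, the set $\cM-\xi$ is $s$-bounded for all $0<s<d+1$.
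\item[(iii)] If $d=2$, then for all $\xi$ outside a set of Hausdorff dimension at most one, $\cM-\xi$ is $s$-bounded for some $s>2$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\cM\subset\cP(\cW,\cL)$ for a compact $\cW$ and a lattice $\cL$ of covolume one. Put $\alpha_t(k)=\alpha(\cL k\Phi^t)$. Part (i) follows from \eqref{eq:count} and Proposition \ref{prop:height}.

Fix $R$. Choose $0<\eta<1$ such that all non-zero vectors of the dual lattice $\cL^*$ are longer than $4\eta$. Then $\pi$ maps $\{z\in\cL^*:\|\pin(z)\|\leq\eta\}$ bijectively onto an $\eta$-separated set $U\ni0$. Choose a Schwartz function $\psi\geq0$ on $\R^n$ with $\psi\geq1$ on $\cB_R\times\cW$, and with $\widehat\psi$ supported in the ball of radius $\eta$. For $t\geq1$ and a bounded function $g\geq0$ on $\SO(d)$, define
\[
F_g(\xi)=\int g(k)\sum_{z\in\cL}\psi\bigl((z-(\xi,0))k\Phi^t\bigr)\,dk.
\]
By \eqref{eq:count} we have, for $s>1$,
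\begin{equation}\label{eq:linear}
\int\#((\cM-\xi)k\Phi^t\cap\cB_R)^s\,dk\ll F_g(\xi)\qquad\text{with }g=\alpha_t^{s-1}.
\end{equation}

Poisson summation gives, for general $g$,
\[
F_g(\xi)=\sum_{z\in\cL^*}e^{-2\pi i\,\pi(z)\cdot\xi}\int g(k)\widehat\psi(zk\Phi^{-t})\,dk=\sum_{y\in U,\ \|y\|\leq e^t}c_y(g)\,e^{-2\pi i\,y\cdot\xi}.
\]
Here $c_0(g)=\widehat\psi(0)\|g\|_1$. For $y\neq0$ the integrand defining $c_y(g)$ is supported in
\[
S_y=\{k:|yk\cdot e_1|\leq e^{-(d-1)t}\},
\]
a set of measure $O(e^{-(d-1)t}/\|y\|)$. For fixed $k$, the points $y$ with $k\in S_y$ lie in a slab of width $2$. As $U$ is separated, the sum of $\|y\|^{-1}$ over those with $0<\|y\|\leq e^t$ is $O(te^{(d-2)t})$. So by Cauchy--Schwarz,
\[
\sum_{y\neq0}|c_y(g)|^2\ll e^{-(d-1)t}\sum_{y\in U,\ 0<\|y\|\leq e^t}\frac1{\|y\|}\int_{S_y}g^2\,dk\ll te^{-t}\|g\|_2^2.
\]

Put $G=F_g-c_0(g)$. Majorize the indicator function of a unit ball $\cB$ by a function whose Fourier transform is supported in $\cB_\eta$. This gives, uniformly in the centre of $\cB$,
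\begin{equation}\label{eq:local}
\int_{\cB}F_g\,d\xi\ll\|g\|_1,\qquad\int_{\cB}|G|^2\,d\xi\ll te^{-t}\|g\|_2^2.
\end{equation}

To prove (ii), let $1<s<d+1$. By Proposition \ref{prop:height}, $g=\alpha_t^{s-1}$ is bounded in $L^{1+\ve}$ for some $\ve>0$. Write $g=g'+g''$ with $g'=g1_{\{g\leq e^{t/4}\}}$. Then $\|g'\|_2^2\leq e^{t/2}$ and $\|g''\|_1\ll e^{-\ve t/4}$. By \eqref{eq:local}, both $\int_{\cB}|F_{g'}-c_0(g')|^2$ and $\int_{\cB}F_{g''}$ are summable over $t=1,2,\ldots$. Since $c_0(g')$ is bounded, $F_g(\xi)$ is bounded in $t$ for almost every $\xi$. Now use \eqref{eq:linear} for countably many $R$ and $s$.

To prove (iii), let $d=2$ and $1<\beta<2$. Let $\varrho$ be a compactly supported measure which gives mass at most $r^\beta$ to every ball of radius $r$. Take a Schwartz function $\chi$ with $\widehat\chi=1$ on the unit disc, and put $\chi_t(\xi)=e^{2t}\chi(e^t\xi)$. Then $G=G*\chi_t$, so $|G|^2\ll|G|^2*|\chi_t|$. Moreover
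\[
\int|\chi_t(\xi-x)|\,d\varrho(\xi)\ll e^{(2-\beta)t}(1+\|x\|)^{-3}.
\]
Hence \eqref{eq:local} gives $\int|G|^2d\varrho\ll te^{(1-\beta)t}\|g\|_2^2$. Take $\ve=(\beta-1)/6$, $s=2+\ve$ and $g=\alpha_t^{1+\ve}$. Then $c_0(g)$ is bounded. Since $\alpha_t\ll e^t$,
\[
\|g\|_2^2\ll e^{3\ve t}\int\alpha_t^{2-\ve}\,dk\ll e^{(\beta-1)t/2}.
\]
So $\int|G|^2d\varrho$ is summable over $t=1,2,\ldots$. The Borel set of $\xi$ for which $\cM-\xi$ is not $(2+\ve)$-bounded is therefore null for every such $\varrho$. By Frostman's lemma its dimension is at most $\beta$. Let $\beta\to1$.
\end{proof}

\section{Ratios of collinear points}\label{sec:ratios}

In this section $\cL$ is a lattice of covolume one, so that $H\subset\SL(n,\R)$. We first show that two points which stay collinear with the origin under all of $H$ have a constant ratio.

\begin{lem}\label{lem:rigid}
Let $z,z'\in\R^n$ satisfy $\pi(zh)\wedge\pi(z'h)=0$ for all $h\in H$, and suppose that $\pi(zh)$ is not identically zero. Then there is $a\in\R$ such that $\pi(z'h)=a\pi(zh)$ for all $h\in H$.
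\end{lem}

\begin{proof}
On the open set where $\pi(zh)\neq0$ we have $\pi(z'h)=a(h)\pi(zh)$ with $a(h)$ smooth. Fix such an $h$ and put $u=z'h-a(h)zh$. Then $\pi(u)=0$, so $u$ is fixed by $\SL(d,\R)$. Let $\mathfrak h$ be the Lie algebra of $H$. Differentiation along $h\exp(\ve Y)$, for $Y\in\mathfrak h$, gives
\[
\pi(uY)=(Ya)(h)\,\pi(zh).
\]
Thus the subspace $\pi(u\mathfrak h)\subset\R^d$ has dimension at most one. It is invariant under $\SL(d,\R)$, because $\pi(uY)A=\pi(uA^{-1}YA)$ and $A^{-1}YA\in\mathfrak h$ for $A\in\SL(d,\R)$. Since $d\geq2$, it is zero. Hence $a(h)$ is locally constant, and the lemma follows by analytic continuation.
\end{proof}

For a Meyer set $\cM$ and $F\subset(0,1)$, put
\[
\cM^F=\{y\in\cM\setminus\{0\}:ay\in\cM\text{ for some }a\in(0,1)\setminus F\}.
\]

\begin{prop}\label{prop:ratios}
For every $\ve>0$ there is a finite set $F\subset(0,1)$ with $\ud(\cM^F)<\ve$.
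\end{prop}

\begin{proof}
Choose $\cL$ and a compact $\cW$ with $\cM\subset\cP(\cW,\cL)$. For $\Lambda\in X$ let $F(\Lambda)$ be the set of $a\in(0,1)$ such that $\pi(z')=a\pi(z)\neq0$ for some $z,z'\in\Lambda\cap(\cB_2\times\cW)$.

Let $h_0$ be generic. As $h$ varies in a compact neighbourhood of $h_0$, only finitely many $z\in\cL$ can have $zh\in\cB_2\times\cW$. Consider two of them. If $\pi(zh_0)\wedge\pi(z'h_0)\neq0$, the pair contributes nothing to $F(\cL h)$ for $h$ near $h_0$. Otherwise the exterior product vanishes identically, and by Lemma \ref{lem:rigid} the pair can contribute only one value, which does not depend on $h$. So the union of the sets $F(\Lambda)$ over some neighbourhood of $\cL h_0$ is finite.

Given $\delta>0$, finitely many such neighbourhoods form an open set $O$ with $\mu(O)>1-\delta$. Put $F=\bigcup_{\Lambda\in O}F(\Lambda)$. By \eqref{eq:equi}, the set of $k$ with $\cL k\Phi^t\notin O$ has measure less than $\delta$ for large $t$. For all other $k$ we have $N^1_t(1_{\cM^F},k)=0$, because $\fC_t(1)\subset\cB_2$. H\"older's inequality and Proposition \ref{prop:bounded}(i) with $s=\frac32$ now give
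\[
\int N^1_t(1_{\cM^F},k)\,dk\ll_{\cM}\delta^{1/3}.
\]
By \eqref{eq:mean}, $\ud(\cM^F)\ll_{\cM}\delta^{1/3}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:vis} and Corollary \ref{cor:formula}}\label{sec:pfvis}

\begin{proof}[Proof of Theorem \ref{thm:vis}]
Let $\cM\supset\cP$ be any Meyer set of the form \eqref{eq:meyer}, and put $K=K_{\cL}$. For finite $F\subset(0,1)$, the set $\cP^{(F)}=\cP\setminus\bigcup_{a\in F}a^{-1}\cP$ is almost periodic by Lemma \ref{lem:approx}(iii), and
\[
\hP\subset\cP^{(F)}\subset\hP\cup\cM^F\cup\{0\}.
\]
By Proposition \ref{prop:ratios}, $\hP$ is a $\ud$-limit of the sets $\cP^{(F)}$. Hence it is almost periodic, and $\theta(\hP)=\inf_F\theta(\cP^{(F)})$. By Lemma \ref{lem:field}, $\theta(\cP^{(F)})=\theta(\cP^{(F\cap K)})$. This proves \eqref{eq:dens}.

Choose a finite $F$ with $\ud(\cM^F)<\frac12\theta(\cP)$. A ray contains at most $\#F+1$ points of $\cP_T\setminus\cM^F$, as one sees by considering the outermost one. Since $\#\hP_T$ is the number of rays which meet $\cP_T$, we get $\theta(\hP)\geq\theta(\cP)/(2\#F+2)>0$.

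The same field $K$ serves for every translate $\cP-\xi$. If $\kappa_{\cP-\xi}<1$, then \eqref{eq:dens} yields $a\in K\cap(0,1)$ and $y,y'\in\cP$ with $a(y-\xi)=y'-\xi$. So $\xi=(y'-ay)/(1-a)$ belongs to a countable set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
By the preceding proof, \eqref{eq:dens} holds with $K=K_{\cL}$. If $\kappa_{\cP}<1$, there are $y\in\cP$ and $a\in K\cap(0,1)$ with $ay\in\cP$. Then $(1-a)y\in\pi(\cL)$. So $y\in\pi(\Q\cL)$, and hence $\pi(x)\in\pi(\Q\cL)$.

Assume now that $x\in\Q\cL$. The map $\iota(z)=(\pin(z),z)$ from $\Q\cL$ to $\R^m\times(\cL\otimes\mathbb A_f)$ commutes with the action of $K$, and $\pi$ is injective on $\Q\cL$. So for finite $F\subset K\cap(0,1)$,
\[
\cP^{(F)}=\{\pi(z):z\in\Q\cL,\ \iota(z)\in\bW_F\},\qquad\bW_F=\bW\setminus\bigcup_{a\in F}a^{-1}\bW.
\]
The sets $a^{-1}(\overline{\cL}+x)$ are compact and open. Hence, for some integer $q$, the set $\bW_F$ is a finite disjoint union of sets $\cW_j\times(q\overline{\cL}+x_j)$, with $\cW_j$ Jordan measurable and $x_j\in\Q\cL$. By \eqref{eq:weyl} for $q\cL$ we get $\theta(\cP^{(F)})=\nu(\bW_F)$. Now \eqref{eq:adelic} follows from \eqref{eq:dens}.

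To see that $\kappa_{\cP}<1$, choose $q\geq1$ with $qx\in\cL$. Take $a=j/(j+q)$ with $j\equiv1\bmod q$ large. Then $\cW\cap a^{-1}\cW$ has non-empty interior, and the open set $(j+q)(\overline{\cL}+x)$ lies in both $\overline{\cL}+x$ and $a^{-1}(\overline{\cL}+x)$. Thus $\nu(\bW\cap a^{-1}\bW)>0$.
\end{proof}

To obtain \eqref{eq:rational}, split $\overline{\cL}$ according to the largest integer $q$ dividing an element $z$. The part belonging to $q$ has relative measure $q^{-n}/\zeta(n)$. On it, a rational $a$ satisfies $az\in\overline{\cL}$ exactly when $qa\in\Z$.

\section{Proofs of Theorem \ref{thm:dir} and Corollary \ref{cor:gap}}\label{sec:pfdir}

Take $\cQ_i$ as in Lemma \ref{lem:approx}(ii), and put $\ve_i=\ud(\cP\triangle\cQ_i)$. Counting rays shows that $|\theta(\hP)-\theta(\hQ_i)|\leq\ve_i$. Theorem \ref{thm:dir}(i) and Corollary \ref{cor:gap} hold for each $\cQ_i$, by \cite[Theorem 2 and Corollary 3]{MS}.

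\begin{proof}[Proof of Theorem \ref{thm:dir}]
Put $\sigma_i=\sigma\theta(\cQ_i)/\theta(\cP)$. Then $\cN_T(\sigma,v,\cP)$ and $\cN_T(\sigma_i,v,\cQ_i)$ refer to the same disc. They agree unless this disc contains the direction of a point of $(\cP\triangle\cQ_i)_T$. The set of such $v$ has normalized measure at most $\ve_i\sigma/\theta(\cP)+o(1)$ as $T\to\infty$. Hence the numbers $E(r,\sigma_i,\cQ_i)$ converge to a limit $E(r,\sigma,\cP)$, and
\[
|E(r,\sigma,\cP)-E(r,\sigma_i,\cQ_i)|\leq\ve_i\sigma/\theta(\cP).
\]
By absolute continuity, this is the limit in (i) for every $\lambda$. The convergence is locally uniform in $\sigma$, which gives continuity. Since $E(0,\sigma_i,\cQ_i)=1-\sigma\theta(\hQ_i)/\theta(\cP)+o(\sigma)$, we also have
\[
\limsup_{\sigma\to0}\Bigl|\frac{1-E(0,\sigma,\cP)}\sigma-\kappa_{\cP}\Bigr|\leq\frac{2\ve_i}{\theta(\cP)}
\]
for every $i$. This proves (i).

Let $\cM\supset\cP$ be a Meyer set. The disc $\fD_T(\sigma,v)$ has radius $O(e^{-dt})$, so for a suitable $\rho$,
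\[
\cN_T(\sigma,e_1k^{-1},\cP)\leq N_t^\rho(1_{\cM},k)\leq\#(\cM k\Phi^t\cap\cB_{1+\rho}).
\]
If $\cM$ is $s'$-bounded and $s<s'$, the functions $\cN_T(\sigma,\cdot,\cP)^s$ are therefore uniformly integrable, and (i) implies \eqref{eq:mom}. So (ii) follows from Proposition \ref{prop:bounded}(i). In the same way (iii) follows from Proposition \ref{prop:bounded}(ii), since both sets in (iii) are almost periodic subsets of $\cM-\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $G_T(s,\cP)$ be the number of gaps of length at least $s/\vol(\cB_T)$ between the distinct directions of $\cP_T$, divided by $\vol(\cB_T)$. For each $i$, $G_T(s,\cQ_i)$ converges to a continuous function $G_i(s)$, which decreases from $\theta(\hQ_i)$ to $0$. Inserting a direction changes the number of gaps above a given length by at most one. Hence
\[
\limsup_{T\to\infty}\,\sup_{s\geq0}|G_T(s,\cP)-G_T(s,\cQ_i)|\leq\ve_i.
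\]
So the $G_i$ converge uniformly to a continuous function $G$, which decreases from $\theta(\hP)$ to $0$, and $G_T(s,\cP)\to G(s)$. By monotonicity and continuity, the proportion in the corollary tends to $G(s/\theta(\hP))/\theta(\hP)$.
\end{proof}

\section{A two-point Siegel--Veech formula}\label{sec:SV}

We call a family of sets $\Omega_t$ \emph{tame} if for every $\ve>0$ there are continuous compactly supported functions $f^\pm\geq0$ with $\int(f^+-f^-)<\ve$ and $f^-\leq1_{\Omega_t}\leq f^+$ for all large $t$.

Write $y\Phi^t=(x_1,x_\perp)$, so that $y=T(x_1,e^{-dt}x_\perp)$, and similarly for $y'$. Uniformly on compact subsets of $\{x_1,x_1'>0\}$ we have
\begin{equation}\label{eq:coords}
\|y\|/T\to x_1,\qquad e^{dt}\varphi(y,y')\to\|x_\perp/x_1-x'_\perp/x'_1\|.
\end{equation}
In particular the family $\fC_t(\rho)$ is tame. For $\Omega_t\subset\R^d\times\R^d$ put
\[
I_t(u)=\int\sum_{y\wedge y'\neq0}u(y)u(y')1_{\Omega_t}(yk\Phi^t,y'k\Phi^t)\,dk.
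\]

\begin{prop}\label{prop:SV}
Let $w$ be given by \eqref{eq:comb}, with $\cL$ an affine lattice of covolume one. If $d=2$, assume that $H\supset\ASL(2,\R)$ and that the support of $w$ is $s$-bounded for some $s>2$. Then for every tame family $\Omega_t$,
\[
I_t(w)=\theta(w)^2\vol(\Omega_t)+o(1)\qquad(t\to\infty).
\]
\end{prop}

\begin{proof}
If $d\geq3$, fix $s\in(2,d)$. Then the support of $w$ is $s$-bounded by \eqref{eq:count} and Proposition \ref{prop:height}. For $\Lambda\in X$ define $w_\Lambda$ by \eqref{eq:comb} with $\Lambda$ in place of $\cL$, and put $Z(\Lambda,\cC)=\sum_{y\in\cC}w_\Lambda(y)$. We first note that
\begin{equation}\label{eq:cubes}
\sup\{\|Z(\cdot,\cC)\|_{L^s(\mu)}:\cC\subset\R^d\text{ a unit cube}\}<\infty.
\end{equation}
If $d\geq3$, this holds because $Z(\Lambda,\cC)\ll\alpha(\Lambda-\Lambda)$ by \eqref{eq:count}, and this continuous function lies in $L^s(\mu)$ by Proposition \ref{prop:height}. If $d=2$, then $\mu$ is translation invariant, so one cube suffices. Majorize its indicator by a function in $C_c(\R^2)$, and use $s$-boundedness and the remark after \eqref{eq:equi}.

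For $j\in\{1,2\}$ and $f\in C_c((\R^d)^j)$, let
\[
\tilde f(\Lambda)=\sum w_\Lambda(y_1)\cdots w_\Lambda(y_j)f(y_1,\ldots,y_j),
\]
the sum being over linearly independent $j$-tuples. This function is continuous at generic points, and $k\mapsto\tilde f(\cL k\Phi^t)$ is bounded in $L^{s/2}$. So \eqref{eq:equi} applies to it. Furthermore
\begin{equation}\label{eq:cj}
\int_X\tilde f\,d\mu=c_j\int f
\end{equation}
for constants $c_1,c_2$. Indeed, if $j<d$, the left side defines an $\SL(d,\R)$-invariant Radon measure on the independent $j$-tuples, and these form a single orbit. If $j=d=2$, the corresponding sum over all pairs $y_1\neq y_2$ defines an invariant Radon measure on a single orbit of $\ASL(2,\R)$. It is a multiple of Lebesgue measure, so dependent pairs do not contribute to it.

The case $j=1$, applied to the tame family $\fC_t(1)$ and compared with \eqref{eq:mean}, gives $c_1=\theta(w)$. It remains to show that $c_2=c_1^2$.

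As $R\to\infty$, the function $Z_R(\Lambda)=Z(\Lambda,\cB_R)/\vol(\cB_R)$ tends to $\theta(w_\Lambda)$. This limit is $\SL(d,\R)$-invariant, so it equals a constant $\theta_0$ almost everywhere. By \eqref{eq:cubes}, $Z_R$ is bounded in $L^s(\mu)$. Hence $Z_R\to\theta_0$ in $L^2(\mu)$. Tile $\R^d$ by unit cubes. Only $O(R^{d+1})$ pairs of cubes contain a linearly dependent pair of points of $\cB_R$. So \eqref{eq:cubes} and \eqref{eq:cj} give
\[
\int_XZ_R\,d\mu=c_1+O(R^{-d}),\qquad\int_XZ_R^2\,d\mu=c_2+O(R^{1-d}).
\]
Therefore $c_2=\theta_0^2=c_1^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:pair}}\label{sec:pfpair}

We consider an almost periodic set $\cQ$ of positive density with the following property: $\cQ$ lies in a Meyer set $\cM$ which is $s$-bounded for some $s>2$, and $1_{\cQ}$ is a $\ud$-limit of functions $0\leq w_i\leq1_{\cM}$ to which Proposition \ref{prop:SV} applies.

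If $d\geq3$, then $\cP$ and $\hP$ have this property, by Lemma \ref{lem:approx}(i) and Proposition \ref{prop:bounded}(i). If $d=2$, take the Meyer set and the combs given by Lemma \ref{lem:approx}(i) for $\cP$, and translate them by $-\xi$. Exclude the exceptional set of Proposition \ref{prop:bounded}(iii), the countable sets of Lemma \ref{lem:affine} for the lattices of these combs, and the countable set where $\kappa_{\cP-\xi}<1$. For all remaining $\xi$, both $\cP-\xi$ and $\widehat{\cP-\xi}$ have the property, and both have $\kappa=1$. So it suffices to prove \eqref{eq:pair} for $\cQ$, and to prove \eqref{eq:poisson} when $\kappa_{\cQ}=1$.

Put $\gamma=(s-2)/(s-1)$. If $0\leq u\leq1_{\cM}$, then $N_t^\rho(u,k)\leq N_t^\rho(u,k)^\gamma N_t^\rho(1_{\cM},k)^{1-\gamma}$. Since $(2-\gamma)/(1-\gamma)=s$, H\"older's inequality and \eqref{eq:mean} give
\begin{equation}\label{eq:small}
\limsup_{t\to\infty}\int N^\rho_t(u,k)N^\rho_t(1_{\cM},k)\,dk\ll_{\cM,\rho}\ud(u)^\gamma.
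\end{equation}
Apply this with $u=|1_{\cQ}-w_i|$. Together with Proposition \ref{prop:SV}, it shows that
\begin{equation}\label{eq:indep}
I_t(1_{\cQ})=\theta(\cQ)^2\vol(\Omega_t)+o(1)
\end{equation}
for every tame family $\Omega_t\subset\fC_t(\rho)\times\fC_t(\rho)$.

Let $\Omega_t$ be the set of pairs $(y\Phi^t,y'\Phi^t)$ with
\[
y\Phi^t\in\fC_t(1),\qquad0<\|y'\|<T,\qquad y'/\|y'\|\in\fD_T(\sigma,y/\|y\|),
\]
the disc being normalized by $\theta(\cQ)$. This family is tame by \eqref{eq:coords}, and $\vol(\Omega_t)=\vol(\fC_t(1))\,\sigma/\theta(\cQ)$. By rotational symmetry, $I_t(1_{\cQ})$ equals $p_t=\vol(\fC_t(1))/\vol(\cB_T)$ times the number of linearly independent pairs counted in $R_T(\sigma,\cQ)$. By \eqref{eq:indep}, these pairs contribute $\sigma+o(1)$ to $R_T(\sigma,\cQ)$.

For large $T$ the remaining pairs are those on a common ray. Their number is
\[
2\sum_{0<a<1}\#(\cQ\cap a^{-1}\cQ)_T.
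\]
For finite $F$, the terms with $a\notin F$ count pairs whose outer point lies in $\cM^F$. Their total is at most
\[
2p_t^{-1}\int N^1_t(1_{\cM^F},k)N^1_t(1_{\cM},k)\,dk.
\]
By \eqref{eq:small} and Proposition \ref{prop:ratios}, a suitable $F$ makes this an arbitrarily small multiple of $T^d$ for large $T$. Each set $\cQ\cap a^{-1}\cQ$ has a density by Lemma \ref{lem:approx}(iii), and this density vanishes for $a\notin K$ by Lemma \ref{lem:field}. This proves \eqref{eq:pair}.

Suppose now that $\kappa_{\cQ}=1$. Then every term of the sum in \eqref{eq:pair} vanishes, which gives the first relation in \eqref{eq:poisson}. For the second, let $\Omega_t$ be the Cartesian square of
\[
\{y\Phi^t:0<\|y\|<T,\ y/\|y\|\in\fD_T(\sigma,e_1)\}.
\]
It has volume $\sigma^2/\theta(\cQ)^2$. Pairs of distinct points on a common ray are negligible, by \eqref{eq:small} with $u=1_{\cQ\setminus\hQ}$. So \eqref{eq:indep} shows that the mean of $\cN_T(\cN_T-1)$ over the sphere tends to $\sigma^2$. Since $\cN_T$ is bounded in $L^s$, this mean also tends to $\sum_rr(r-1)E(r,\sigma,\cQ)$. \qed

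\section{Sharpness of the results}\label{sec:sharp}

\subsection*{The exponents and the exceptional set}
For $\cP=\Z^d-\xi$, the series in \eqref{eq:mom} converges exactly for $s<d$ if $\xi\in\Q^d$, and exactly for $s<d+1$ otherwise \cite[Section 2]{KM}. So neither range in Theorem \ref{thm:dir} can be enlarged.

Convergence can fail at $s=d$ even when the series is finite. Take $\xi\in\R e_1$ irrational. The ray $\R_{>0}e_1$ contains $T+O(1)$ points of $\cP_T$. Thus $\cN_T\gg T$ on a set of measure $\gg T^{-d}$, and $\cN_T^d$ is not uniformly integrable.

For $d=2$ the same ray gives $\liminf_TR_T(\sigma,\Z^2-\xi)\geq1/\pi$ for all $\sigma>0$ and all $\xi\in\R e_1$. So the exceptional set in Theorem \ref{thm:pair}(ii) can contain a line. We do not know the optimal dimension if only the statement about $\widehat{\cP-\xi}$ is required.

\subsection*{The hypotheses}
Put $\cQ_0=2\Z^d$ and $\cQ_1=2\Z^d+e_1$. Let $\cP$ agree with $\cQ_{j\bmod2}$ on the shell $j!\leq\|y\|<(j+1)!$, for each $j\geq1$. Then $\cP$ is a Meyer set with the same density and autocorrelation as $2\Z^d$. In particular it has pure point diffraction. The visible points of $\cQ_1$ are its primitive vectors, so
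\[
\theta(\hQ_0)=\frac1{2^d\zeta(d)},\qquad\theta(\hQ_1)=\frac1{(2^d-1)\zeta(d)}.
\]
In the ball of radius $T=(j+1)!$, the sets $\cP$ and $\cQ_{j\bmod2}$ differ by $o(T^d)$ points. Hence $\hP$ has no density. Also $E(0,\sigma,\cQ_0)\neq E(0,\sigma,\cQ_1)$ for small $\sigma$, so the limit in Theorem \ref{thm:dir}(i) does not exist. Thus (A2) cannot be replaced by pure point diffraction.

Next, move the points of $\Z^d$ in the odd shells by small amounts tending to zero at infinity, so that each moved point is alone on its ray. The result is a Delone set which satisfies (A2). But $\#\hP_T/\vol(\cB_T)$ has both $1$ and $1/\zeta(d)$ as limit points. Thus (A1) cannot be dropped.

\subsection*{General van Hove sequences}
Let $m\geq1$ and $\cL=\Z^ng$, where the entries of $g$ are algebraically independent. Then $\cL$ is irreducible, and two of its vectors are proportional whenever their images under $\pi$ are. Let $\cW$ be a closed ball about $0$ whose boundary misses $\pin(\cL)$. The visible points of $\cP=\cP(\cW,\cL)$ are then those which come from primitive vectors of $\cL$.

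We claim that every subset $S\subset\hP\cap\cB_R$ equals $(\hP-\pi(u))\cap\cB_R$ for some $u\in\cL$. The argument is the usual one for visible lattice points. Let $Z=\cL\cap(\cB_R\times\cW)$, and choose $\ve>0$ such that $(\cP-\pi(u))\cap\cB_R=\pi(Z)$ whenever $\|\pin(u)\|<\ve$. To each $z\in Z$ with $\pi(z)\notin S$ assign its own prime $p_z$, modulo which the elements of $Z$ are distinct. Let $p_0$ exceed all $p_z$, and impose
\[
\|\pin(u)\|<\ve,\qquad u\equiv-z\bmod p_z\cL,\qquad u\equiv0\bmod p\cL\ \text{ for the other primes }p\leq p_0.
\]
By \eqref{eq:weyl}, the points $\pi(u)$ for these $u$ have positive density. Those for which $u+z\in p\cL$ for some $z\in Z$ and some prime $p>p_0$ have relative upper density at most $\#Z\sum_{p>p_0}p^{-n}$. The summation over $p$ is justified because $p\cL$ has $O((T/p)^d)$ non-zero points in $\cB_T\times\cW$, uniformly in $p$. For large $p_0$ some $u$ therefore remains. For this $u$ and $z\in Z$, the vector $u+z$ is primitive exactly when $\pi(z)\in S$. This proves the claim.

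Now form $S\subset\hP$ by keeping each point independently with probability $\frac12$. Let $\gamma$ be the autocorrelation of $\hP$ along balls. By the strong law of large numbers, $S$ almost surely has density $\frac12\theta(\hP)$ and autocorrelation $\frac14\gamma+\frac14\theta(\hP)\delta_0$ along balls. Fix such an $S$. Let $R_j$ increase rapidly, and choose $u_j$ for $S\cap\cB_{R_j}$ by the claim. The sets
\[
A_0=\emptyset,\qquad A_j=A_{j-1}\cup\overline{\cB_j}\cup\bigl(\pi(u_j)+\overline{\cB_{R_j}}\bigr)
\]
form a nested van Hove sequence which exhausts $\R^d$. Along it, $\hP$ has the density and autocorrelation just computed for $S$. The density is positive, while the diffraction measure contains a positive multiple of Lebesgue measure. So the conjecture of \cite{KO} needs a restriction on the averaging sequence.

\end{document}
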